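# Plateau's problem for Wilson loops in Potts lattice gauge theory beyond strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $q$-state Potts lattice gauge theory on $\mathbf Z^d$, $d\ge3$, and let $\gamma_N$ be lattice approximations of the dilates $N\Gamma$ of a closed rectifiable curve. We prove that $-N^{-2}\log\langle W_{\gamma_N}\rangle$ converges to the least anisotropic area of a chain mod $q$ spanning $\Gamma$. The formula holds for every $q\ge2$, from zero coupling up to the first coupling at which the influence of boundary conditions ceases to decay like a fixed power of the distance. For large $q$ we show that this range is the whole confined phase, which in dimension four is $\beta<\log(1+\sqrt q)$. The same results hold for plaquettes of any dimension $k\in\{2,\dots,d-1\}$. The main tool is a local filling lemma for the plaquette random-cluster model, which remains valid when the open plaquettes percolate.

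## 1 Introduction

Let $d\ge3$, $k\in\{2,\dots,d-1\}$ and $q\ge2$ be integers and let $G=\mathbf Z/q\mathbf Z$. The $k$-cells of the cubical complex $\mathbf Z^d$ are called *plaquettes*. A *lattice chain* $Z$ is a finite combination of cells with coefficients in $G$, and $|Z|$ is the number of cells with nonzero coefficient. For a box $\Lambda$ with integer corners, $E(\Lambda)$ is the set of plaquettes contained in $\Lambda$ but not in $\partial\Lambda$. We set $\Lambda_n=[-n,n]^d$ and $\sigma_0=[0,1]^k\times\{0\}^{d-k}$.

Given $\beta>0$, Potts lattice gauge theory is the probability measure on $G$-valued $(k-1)$-cochains $A$ of $\Lambda_n$ with weight
$$\exp\Big(\beta\sum_{\sigma\in E(\Lambda_n)}\mathbf 1_{\{A(\partial\sigma)=0\}}\Big).$$
We denote it by $\mu^{\rm f}_n$ when $A$ is unconstrained and by $\mu_n^{\rm w}$ when $A=0$ on $\partial\Lambda_n$. The usual gauge theory is the case $k=2$. For $q=2,3$ the weight is Wilson's, up to a rescaling of $\beta$. The Wilson loop expectation of a lattice $(k-1)$-cycle $\gamma$ is
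$$\langle W_\gamma\rangle:=\lim_{n\uparrow\infty}\mu_n^{\rm f}\big(e^{2\pi iA(\gamma)/q}\big).$$
The *confined phase* is the interval $(0,\beta_c)$, where
$$\beta_c:=\sup\Big\{\beta:\ \liminf_{N\uparrow\infty}\,-N^{-k}\log\langle W_{N\partial\sigma_0}\rangle>0\Big\}.$$

Since Wilson [23], it has been expected that in this phase $-\log\langle W_\gamma\rangle$ measures the area of a minimal surface spanning $\gamma$. For loops which are not planar, this is put forward as a conjecture by Cornwall [7], in the setting of center vortices. We study the lattice form of the question, in which the tension has to depend on the tangent plane.

Let us recall what is known.

- An area law upper bound holds for small $\beta$ [19]. Chatterjee [6] derives one for rectangles, and for connected gauge groups, from exponential decay of correlations under arbitrary boundary conditions.
- The exact rate exists for rectangles parallel to the axes. See [1] for independent plaquettes and Duncan and Schweinhart [9, 10] for the present model.
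- For $d=4$, $k=2$ and large $q$, Laanait, Messager and Ruiz [18] proved that $\beta_c=\log(1+\sqrt q)$.
- For $k=d-1$ the model is dual to the Potts model. The interfaces of the latter are described by anisotropic minimal surfaces in the works of Bodineau [3] and of Cerf and Pisztora [4], which rest on Pisztora's coarse graining [20].

In codimension two or more the dual objects are no longer paths, and this coarse graining does not apply. There, the published results that we know give the exact rate only for rectangles.

We work with flat chains with coefficients in $G$ (see Section 2). We fix a sequence of lattice $(k-1)$-cycles $\gamma_N$ such that, for some $C$ and some flat cycle $\Gamma$,
$$\operatorname{supp}\gamma_N\subset\Lambda_{CN},\qquad|\gamma_N|\le CN^{k-1},\qquad\gamma_N/N\to\Gamma\ \text{ in flat norm}.\tag{1.1}$$
Here $\gamma_N/N$ is the image of $\gamma_N$ under $x\mapsto x/N$. Every compactly supported cycle of finite mass arises in this way. For $k=2$ this includes every finite family of closed rectifiable curves.

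The influence of the boundary is measured by
$$\Delta_\beta(n):=\mu_n^{\rm w}\big(A(\partial\sigma_0)=0\big)-\mu_n^{\rm f}\big(A(\partial\sigma_0)=0\big)\ \ge0,$$
and we define
$$\beta_*:=\sup\Big\{\beta:\ \sup_{0<b\le\beta}\Delta_b(n)=O\big(n^{-(d+1)^2}\big)\Big\}.\tag{1.2}$$

**Theorem 1.1.** *Let $0<\beta<\beta_*$. There exists a continuous function $\tau:(G\setminus\{0\})\times\mathrm{Gr}(k,d)\to(0,\infty)$, even in its first variable, with the following property. For a rectifiable $k$-chain $S$ carried by $M$ with multiplicity $\theta\neq0$, set*
$$\Phi(S):=\int_M\tau\big(\theta(x),T_xM\big)\,d\mathcal H^k(x).$$
*Then, for every sequence satisfying (1.1),*
$$\lim_{N\uparrow\infty}-\frac1{N^k}\log\langle W_{\gamma_N}\rangle\ =\ \mathrm{Pl}(\Gamma):=\inf\{\Phi(S):\ \partial S=\Gamma\},\tag{1.3}$$
*where the infimum runs over compactly supported rectifiable chains. In particular $\beta_*\le\beta_c$.*

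When $q$ is prime, $\tau$ does not depend on $\theta$, so that $\Phi$ is an anisotropic size. The competitors include non-orientable surfaces for $q=2$ and films with triple junctions for $q=3$.

### 1.1 The case of large $q$

For large $q$, the range of Theorem 1.1 is optimal.

**Theorem 1.2.** *We always have $\beta_*>0$. Moreover, there exists $q_0=q_0(d)$ such that $\beta_*=\beta_c$ for $q\ge q_0$. For such $q$, formula (1.3) holds in the whole confined phase.*

Taking [18] into account, we obtain the following.

**Corollary 1.3.** *Let $d=4$, $k=2$ and let $q$ be large enough. Then (1.3) holds, with $\tau>0$, for every $0<\beta<\log(1+\sqrt q)$.*

We expect that $\beta_*=\beta_c$ for all $q$, in the spirit of the mass gap conjecture of [11]. We do not prove this for small $q$, and we claim nothing at $\beta=\beta_c$.

### 1.2 Method of proof

The expectation $\langle W_\gamma\rangle$ is the probability that $\gamma$ bounds a chain of open plaquettes in a random-cluster model. We follow the outline of [4]: compactness, covering of the limit surface by almost flat pieces, and local surgery. Two difficulties have to be overcome.

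- When open plaquettes percolate, the spanning chain could a priori fill a volume. It would then have no limit as a flat chain.
- Events of probability $e^{-cN^k}$ must be decoupled across boundaries made of $N^{d-1}$ cells, which is much more than $N^k$ in higher codimension.

Both are settled by Lemma 3.1. It states that, with high probability, *every* cycle which bounds an open chain in a large box bounds another one close to itself. To prove it we let the configuration grow from the empty set as the coupling increases. We then undo the steps of this growth one at a time, deforming the chain locally at each step.

#### Organization of the note

Section 2 collects facts about the random-cluster model and flat chains. The local filling lemma and its two consequences are in Section 3. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5.

## 2 Preliminaries and notation

### 2.1 The plaquette random-cluster model

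We use the representation of [16, 9, 10]. Set
$$\lambda=\frac{e^\beta-1}q,\qquad p=\frac{\lambda q}{1+\lambda q}=1-e^{-\beta},\qquad\tilde p=\frac\lambda{1+\lambda}.$$
For a finite set $E$ of plaquettes and a subgroup $\mathcal Z\subset G^E$, let $\phi_{E,\mathcal Z}$ be the probability measure on subsets $\omega\subset E$ with weight
$$w(\omega)=\lambda^{|\omega|}\,|\mathcal Z\cap G^\omega|.$$
The plaquettes of $\omega$ are *open*, and so are the chains that they carry.

For $E=E(\Lambda)$, the *free* measure $\phi^{\rm f}_\Lambda$ corresponds to the group of cycles. The *wired* measure $\phi_\Lambda^{\rm w}$ corresponds to the group of *relative cycles*, that is, chains with boundary supported in $\partial\Lambda$. On a discrete torus $\mathbb T$, the measure $\phi_{\mathbb T}$ corresponds to all the plaquettes and the group of cycles.

We will use the following properties.

**(R1)** The weight satisfies the FKG lattice condition. If $\mathcal Z\subset\mathcal Z'$ and $\omega\subset\omega'$, then $(\mathcal Z'\cap G^\omega)/(\mathcal Z\cap G^\omega)$ embeds in the corresponding quotient for $\omega'$. Hence $\phi_{E,\mathcal Z}$ is positively associated and increases stochastically with $\mathcal Z$ and with $\beta$.

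**(R2)** Given the configuration $\zeta$ outside $E'\subset E$, the law on $E'$ is $\phi_{E',\mathcal Z'}$. Here $\mathcal Z'$ consists of the restrictions to $E'$ of the elements of $\mathcal Z\cap G^{E'\cup\zeta}$. In particular, the conditional probability that a plaquette is open lies in $[\tilde p,p]$. For the three measures above, the conditional law in a sub-box lies between the free and wired measures of that sub-box.

**(R3)** As $n\uparrow\infty$, $\phi^{\rm f}_{\Lambda_n}$ increases to a measure $\phi$ and $\phi^{\rm w}_{\Lambda_n}$ decreases to a measure $\phi^{\rm w}$. Both are invariant under the symmetries of the lattice. Let $V_\gamma$ be the event that $\gamma$ bounds a finite open chain. Then
$$\langle W_\gamma\rangle=\phi(V_\gamma),\qquad\phi^{\rm w}_{\Lambda_n}(\sigma_0\text{ open})-\phi^{\rm f}_{\Lambda_n}(\sigma_0\text{ open})=p\,\Delta_\beta(n).\tag{2.1}$$
Both identities come from the Edwards–Sokal coupling [10]. Given $A$, each plaquette with $A(\partial\sigma)=0$ is open with probability $p$, independently. Given $\omega$, the cochain $A$ is uniform among those that vanish on the boundaries of open plaquettes.

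For each plaquette $\sigma$, let $x_\sigma$ be its lexicographically smallest vertex.

**Lemma 2.1.** *Let $X$ be a finite set of plaquettes and $U=\bigcup_{\sigma\in X}E(x_\sigma+\Lambda_n)$. Let $\nu$ be either $\phi$, or the free or wired measure of a box containing $U$, or the measure of a torus in which such a box embeds. We may also condition $\nu$ on an event depending on finitely many plaquettes outside $U$. Then the laws of $\omega\cap X$ under $\nu$ and under $\phi$ are at total variation distance at most $2|X|\Delta_\beta(n)$.*

*Proof.* By (R1) and (R2), both laws on $U$ lie between $\phi_{U,\mathcal Z_-}$ and $\phi_{U,\mathcal Z_+}$. Here $\mathcal Z_-$ is the group of cycles, and $\mathcal Z_+$ is the group of chains that restrict to a relative cycle in each box $x_\sigma+\Lambda_n$. By (R2) and (2.1), the probabilities that $\sigma\in X$ is open under these two measures differ by at most $\Delta_\beta(n)$. We conclude with monotone couplings. ∎

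### 2.2 Flat chains

We give $G$ the norm equal to $1$ on nonzero elements. The mass $\mathbb M$ of a polyhedral chain is then the measure of its support. Flat chains form the completion of polyhedral chains for
$$\mathbb F(T)=\inf\{\mathbb M(U)+\mathbb M(V):T=U+\partial V\}.$$
We use the following results of Fleming [13]; see also [22].

**(F1)** Mass is lower semicontinuous. The chains supported in a given box with $\mathbb M(S)+\mathbb M(\partial S)\le K$ form a compact set.

**(F2)** A chain of finite mass is rectifiable. It is a mass-convergent sum of constant multiples of disjoint Borel pieces of $C^1$ submanifolds.

**(F3)** Let $Q(t)=x+[-r-t,r+t]^d$. For $T$ of finite mass,
$$\int_0^s\mathbb F(T\llcorner Q(t))\,dt\le(1+s)\,\mathbb F(T),\qquad\int_0^s\mathbb M\big(\partial(T\llcorner Q(t))-(\partial T)\llcorner Q(t)\big)\,dt\le\mathbb M(T),$$
where in the second inequality $\partial T$ also has finite mass.

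**(F4)** Let $\Gamma$ be a compactly supported $(k-1)$-cycle of finite mass. It bounds a compactly supported chain of mass at most $C\,\mathbb M(\Gamma)^{k/(k-1)}$. By the deformation theorem, it is also the limit of a sequence as in (1.1).

For a polyhedral $(k-1)$-cycle $\Gamma$, let $\operatorname{Fill}(\Gamma)$ be the infimum of the masses of polyhedral chains with boundary $\Gamma$. For polyhedral $T$ and $\Gamma$ we have
$$\operatorname{Fill}(\partial T)\le\mathbb F(T),\qquad\operatorname{Fill}(\Gamma)\le CM\,\mathbb F(\Gamma)\quad\text{if }\operatorname{supp}\Gamma\subset\Lambda_M,\ M\ge1.\tag{2.2}$$
For the second bound, write $\Gamma=U+\partial V$, project onto $\Lambda_M$, and take the cone over the cycle $U$.

We also need a form of the deformation theorem of Federer and Fleming [12] which leaves a lattice boundary unchanged. As in the local deformation lemma of Chambolle, Ferrari and Merlet [5], the grid is kept fixed and the average is taken over the centers of projection.

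**Lemma 2.2.** *Let $T$ be a polyhedral $k$-chain whose boundary is a lattice chain supported in a box $\Lambda$. There exists a lattice chain $Z$ supported in $\Lambda$ with $\partial Z=\partial T$ and $|Z|\le C_0\mathbb M(T)$, where $C_0=\binom dk$.*

*Proof.* Let $t\in(0,1)^d$. For almost every $t$, no point $x\in\operatorname{supp}T$ satisfies $x_j\in t_j+\mathbf Z$ for $k+1$ indices $j$. For $\eta>0$ small, let $f_j:\mathbf R\to\mathbf R$ be the continuous function equal to $n$ on $[n-1+t_j+\eta,\,n+t_j-\eta]$ for each $n\in\mathbf Z$, and affine in between.

The map $f=(f_1,\dots,f_d)$ sends each cell onto itself with degree one, so it fixes $\partial T$. For $\eta$ small it sends $\operatorname{supp}T$ into the $k$-skeleton. By the constancy theorem, $f_\#T$ is a lattice chain.

If a plaquette with set of directions $I$ occurs in $f_\#T$, its center is the image of a point $x\in\operatorname{supp}T$ with $x_j\in t_j+\mathbf Z$ for all $j\in I$. By the area formula, the number of such pairs $(I,x)$ has mean at most $C_0\mathbb M(T)$ with respect to $t$. Choose $t$ accordingly and let $Z$ be the nearest-point projection of $f_\#T$ onto $\Lambda$. ∎

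#### Convention

Distances between points and sets are taken in the supremum norm, and $N_R(X)$ is the closed $R$-neighborhood of $X$. The constants $C,c>0$ may depend on $d,k,q,\beta$ and may change from line to line. The constants $C_d$ depend only on $d$ and $k$. In Sections 3 and 4 we fix $0<\beta<\beta_*$ and set $a=(d+1)^2$, so that $\Delta_b(n)\le Cn^{-a}$ for all $b\le\beta$.

## 3 A local filling lemma

We say that $\omega$ is *$R$-fillable in $\Lambda$* if, for every open chain $Z$ supported in $\Lambda$, there exists an open chain $Z'$ with
$$\partial Z'=\partial Z,\qquad\operatorname{supp}Z'\subset N_R(\operatorname{supp}\partial Z).$$
This event depends only on the plaquettes in $N_R(\Lambda)$.

**Lemma 3.1.** *For every $\varepsilon\in(0,1)$, the $\phi$-probability that $\omega$ is $\varepsilon L$-fillable in $\Lambda_L$ tends to $1$ as $L\uparrow\infty$.*

### 3.1 Proof of Lemma 3.1

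By Lemma 2.1 we may work on the torus $\mathbb T$ of side $8L$. We write $\phi_b$ for $\phi_{\mathbb T}$ at coupling $b$, and $p_b=1-e^{-b}$. Choose $\alpha$ with $d/(a-d)<\alpha<1/(d+1)$ and set $\ell=\lfloor L^\alpha\rfloor$. Then
$$L^d\ell^{\,d-a}\to0,\qquad\ell^{\,d+1}/L\to0.\tag{3.1}$$

For a plaquette $\sigma$, let $B_\sigma=x_\sigma+\Lambda_{2\ell}$ and $I_\sigma=E(x_\sigma+\Lambda_\ell)$. Let $\operatorname{Rel}_\sigma(\omega)$ and $\operatorname{Cyc}_\sigma(\omega)$ be the groups of relative cycles and of cycles carried by $\omega\cap E(B_\sigma)$, and set
$$\iota_\sigma(\omega)=[\operatorname{Rel}_\sigma(\omega):\operatorname{Cyc}_\sigma(\omega)].$$
By (R1), $\iota_\sigma(\omega)$ divides $\iota_\sigma(\omega')$ when $\omega\subset\omega'$.

*Step 1. The index hardly depends on the configuration in $I_\sigma$.* Let $\zeta=\omega\cap(E(B_\sigma)\setminus I_\sigma)$. We claim that for each $b\le\beta$ there is a positive function $m(\zeta)$ such that
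$$\phi_b\Big(\big|\log(\iota_\sigma/m)\big|\ge\tfrac12\log2\Big)\le Cp_b\,\ell^{\,d-a}.\tag{3.2}$$

Let $\nu^{\rm f}_\zeta$ and $\nu^{\rm w}_\zeta$ be the conditional laws on $I_\sigma$, given $\zeta$, of the free and wired measures of $B_\sigma$ at coupling $b$. The density of the second with respect to the first is $\iota_\sigma/m(\zeta)$, where $m(\zeta)$ is a normalization. The conditional law of $\phi_b$ lies between them. Hence these three laws are at mutual total variation distance at most
$$D(\zeta):=\sum_{\rho\in I_\sigma}\big[\nu_\zeta^{\rm w}(\rho\text{ open})-\nu^{\rm f}_\zeta(\rho\text{ open})\big].$$
In particular $\nu^{\rm f}_\zeta(|\iota_\sigma/m-1|)\le2D(\zeta)$. By Markov's inequality, the event in (3.2) has conditional $\phi_b$-probability at most $9D(\zeta)$.

Both terms in the definition of $D$ increase with $\zeta$, and on $E(B_\sigma)$ the measure $\phi_b$ lies between the free and wired measures. Therefore
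$$\phi_b(D)\le\sum_{\rho\in I_\sigma}\big[\phi^{\rm w}_{B_\sigma}(\rho\text{ open})-\phi^{\rm f}_{B_\sigma}(\rho\text{ open})\big]\le|I_\sigma|\,p_b\Delta_b(\ell).$$
This proves (3.2).

*Step 2. A growth process.* We couple the measures $\phi_b$, $0\le b\le\beta$, increasingly. Such couplings are classical for the random-cluster model [15, Chapter 8]. We need one whose jump rates are bounded.

Let $u_b=\phi_b(\sigma\text{ open})\le p_b$. Let $\mathbf Q_{\sigma,b}$ be the coupling of $\omega\sim\phi_b(\cdot\mid\sigma\text{ closed})$ and $\omega'\sim\phi_b(\cdot\mid\sigma\text{ open})$ obtained by sampling the plaquettes one by one with common uniform variables. By (R1) and (R2), $\omega\subset\omega'$. Since $\frac{d}{db}\log\lambda=1/p_b$, for every function $f$ we have
$$\frac d{db}\phi_b(f)=\frac1{p_b}\sum_\sigma\operatorname{Cov}_{\phi_b}(f,\mathbf 1_{\sigma\text{ open}})=\sum_\sigma\frac{u_b(1-u_b)}{p_b}\,\mathbf Q_{\sigma,b}\big(f(\omega')-f(\omega)\big).\tag{3.3}$$

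Attach to the plaquettes independent Poisson clocks of rate $1$, and start from $\omega_0=\varnothing$. Suppose that the clock of $\sigma$ rings at time $b$ while $\sigma$ is closed in the current state $\omega$. Then, with probability $u_b/p_b\le1$, we jump to a state $\omega'$ drawn from $\mathbf Q_{\sigma,b}(\cdot\mid\omega)$. Identity (3.3) is the forward equation of this finite Markov chain. Hence $\omega_b$ has law $\phi_b$ for every $b$.

*Step 3. All the jumps are regular.* A jump from $\omega$ to $\omega'$ triggered by $\sigma$ is called *regular* if
$$\omega'\setminus\omega\subset I_\sigma\quad\text{and}\quad\iota_\sigma(\omega')=\iota_\sigma(\omega).$$

Let $\rho\notin I_\sigma$ and $n=|x_\rho-x_\sigma|$, so that $n\ge\ell$. The plaquette $\sigma$ is not in $E(x_\rho+\Lambda_{n-1})$. Since the coupling is monotone, (R2) and (2.1) give $\mathbf Q_{\sigma,b}(\rho\in\omega'\setminus\omega)\le\Delta_b(n-1)$. Summing over $\rho$, the first condition fails with probability at most $C\ell^{\,d-a}$.

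If the first condition holds and the second fails, then $\omega$ and $\omega'$ have the same $\zeta$ and $\iota_\sigma(\omega')\ge2\iota_\sigma(\omega)$. One of them then belongs to the event in (3.2). Thus
$$\mathbf Q_{\sigma,b}(\text{not regular})\le C\ell^{\,d-a}\Big(1+\frac{p_b}{u_b}+\frac{p_b}{1-u_b}\Big).$$
The expected number of irregular jumps before time $\beta$ is therefore
$$\int_0^\beta\sum_\sigma\frac{u_b(1-u_b)}{p_b}\,\mathbf Q_{\sigma,b}(\text{not regular})\,db\ \le\ CL^d\ell^{\,d-a},$$
which tends to $0$ by (3.1).

Next, call *thread* a sequence of rings, at increasing times in $[0,\beta]$, whose consecutive plaquettes $\sigma,\sigma'$ satisfy $|x_\sigma-x_{\sigma'}|\le3\ell$. The expected number of threads with $n$ rings is at most $CL^d(C\ell^d)^n/n!$. It tends to $0$ for $n=n_0:=\lceil C_1\ell^d\rceil$ if $C_1$ is large enough.

From now on we assume that every jump is regular and that no thread has $n_0$ rings.

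*Step 4. Undoing the jumps.* Let $Z$ be a chain which is open in $\omega_\beta$. We treat the jumps from the last to the first, and maintain a current chain $Y$, initially equal to $Z$. Consider a jump from $\omega$ to $\omega'$ triggered by $\sigma$, and assume that $Y$ is open in $\omega'$.

- *Suppose that $\operatorname{supp}\partial Y$ does not meet $B_\sigma$.* The restriction of $Y$ to $E(B_\sigma)$ belongs to $\operatorname{Rel}_\sigma(\omega')$. The equality of the indices means that
$$\operatorname{Rel}_\sigma(\omega')=\operatorname{Rel}_\sigma(\omega)+\operatorname{Cyc}_\sigma(\omega').$$
So some cycle, open in $\omega'$, agrees with $Y$ on $\omega'\setminus\omega$. We subtract it from $Y$, which does not change $\partial Y$.
- *Otherwise*, we remove from $Y$ its restriction to $\omega'\setminus\omega$ and put this piece aside. This changes $\partial Y$ only inside $x_\sigma+\Lambda_\ell$.

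In both cases the new chain $Y$ is open in $\omega$. At the end $Y=0$, because $\omega_0=\varnothing$. Hence the sum $Z'$ of the pieces put aside is open in $\omega_\beta$ and satisfies $\partial Z'=\partial Z$.

When a piece is put aside, $B_\sigma$ meets either $\operatorname{supp}\partial Z$ or the box $x_{\sigma'}+\Lambda_\ell$ of a later jump for which a piece was put aside. Following these links produces a thread. Consequently $Z'$ is supported within distance $3\ell n_0\le C\ell^{\,d+1}$ of $\operatorname{supp}\partial Z$. By (3.1) this is less than $\varepsilon L$ for large $L$. ∎

### 3.2 The area of spanning chains

**Proposition 3.2.** *For every lattice $(k-1)$-cycle $\gamma$ and every $K\ge0$,*
$$\phi\big(\gamma\text{ bounds an open chain, but none with at most }K\text{ plaquettes}\big)\le e^{C|\gamma|-cK}.$$

*Proof.* We may assume $\gamma\neq0$. Let $h$ be a large integer, $L=(d+1)h$ and $R=\lfloor h/(3(d+1))\rfloor$. For $j=0,\dots,d$, the $j$-th grid consists of the cubes
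$$jh(1,\dots,1)+Lz+[0,L]^d,\qquad z\in\mathbf Z^d.$$
Its *walls* are the hyperplanes $\{x_i\in jh+L\mathbf Z\}$. A cube $Q$ of one of these grids is *bad* if $\omega$ is not $R$-fillable in $Q$. It is *exceptional* if it is bad or meets $\operatorname{supp}\gamma$.

Let $\varepsilon\in(0,1)$. By Lemmas 3.1 and 2.1, we can fix $h$ so that $Q$ is bad with probability at most $\varepsilon$, conditionally on any event depending on finitely many plaquettes outside $N_{2L}(Q)$.

*Step 1. Deformation.* Start from an open chain with boundary $\gamma$, and perform the following operation for $j=0,\dots,d$ in turn. Split the chain into pieces by assigning each plaquette to one cube of the $j$-th grid that contains it. If $Q$ is not exceptional, the boundary of its piece is supported in $\partial Q$. Replace this piece by an open chain with the same boundary, supported within distance $R$ of that boundary.

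After operation $j$, each point of the support either lies in an exceptional cube, or is within distance $R$ of a point of the previous support which lies on a wall of the $j$-th grid. So a point of the final support is either within distance $h/3$ of an exceptional cube, or within distance $h/3$ of a wall of each of the $d+1$ grids. The second case is impossible. Indeed, two of these walls would be parallel, and parallel walls of different grids are at distance at least $h$.

Finally, discard the connected components of the support which do not meet $\operatorname{supp}\gamma$. They carry cycles, so the boundary is still $\gamma$.

*Step 2. Counting.* Let $\mathcal X$ be the set of cubes of the grid $j=0$ which meet the resulting chain, and let $n=|\mathcal X|$. On the event of the statement, $n\ge K/(C_dL^d)$. Every connected component of $\mathcal X$ meets $\operatorname{supp}\gamma$, so there are at most $C_d^{\,n+|\gamma|}$ possible sets $\mathcal X$ with $n$ elements.

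All but $C_d|\gamma|$ of the cubes of $\mathcal X$ are within distance $h$ of a bad cube. Among these bad cubes we can select at least $n/C_d-|\gamma|$ at mutual distances larger than $3L$. There are at most $C_d^{\,n}$ possible selections. The probability to be estimated is thus at most
$$\sum_{n\ge K/(C_dL^d)}C_d^{\,2n+|\gamma|}\,\varepsilon^{\,n/C_d-|\gamma|}.$$
We conclude by choosing $\varepsilon$ small in terms of $d$. ∎

### 3.3 Decoupling

The passage from weak mixing to a bound on ratios by means of a screening shell is an idea of Alexander [2]. Here the screening is provided by Lemma 3.1.

**Proposition 3.3.** *Let $Q\subset\operatorname{Int}Q'$ be closed cubes parallel to the axes. For $N$ large enough,*
$$\phi(\mathcal A\mid\mathcal B)\le4\,\phi(\mathcal A)$$
*for every increasing event $\mathcal A$ depending on the plaquettes in $NQ$, and every nonempty event $\mathcal B$ depending on finitely many plaquettes disjoint from $NQ'$.*

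*Proof.* For some fixed $\varepsilon>0$ we can choose boxes
$$NQ\subset\Lambda^1\subset\Lambda^2\subset\Lambda^3\subset\Lambda^4\subset\Lambda\subset NQ'$$
with consecutive boundaries at distance at least $3\varepsilon N$. Let $P=\phi_\Lambda^{\rm w}$ and $P'=\phi^{\rm f}_\Lambda$. By monotonicity it is enough to prove that $P(\mathcal A)\le4P'(\mathcal A)$.

Let $I=E(\Lambda^1)$ and $\xi=\omega\cap(E(\Lambda^4)\setminus I)$. We say that $\xi$ is *screening* if every chain carried by $\xi\cap(E(\Lambda^3)\setminus E(\Lambda^2))$ has the same boundary as a chain carried by $\xi$ and supported within distance $\varepsilon N$ of that boundary. By Lemma 3.1, this has $\phi$-probability tending to $1$.

We claim that for screening $\xi$, the laws $P(\cdot\mid\xi)$ and $P'(\cdot\mid\xi)$ agree on $I$. Let $Z$ be a relative cycle of $\Lambda$ whose restriction to $E(\Lambda^4)\setminus I$ is carried by $\xi$. Let $Z_2$ and $Z_3$ be its restrictions to $E(\Lambda^2)$ and $E(\Lambda^3)$. Their boundaries lie in $\partial\Lambda^2$ and $\partial\Lambda^3$.

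The screening property, applied to $Z_3-Z_2$, gives a chain $Y_2+Y_3$ carried by $\xi$, with the same boundary, where $Y_i$ is supported in $N_{\varepsilon N}(\partial\Lambda^i)$. These two neighborhoods are disjoint, so $\partial Y_2=-\partial Z_2$. Hence $Z_2+Y_2$ is a cycle carried by $I\cup\xi$ which agrees with $Z$ on $I$. The group $\mathcal Z'$ of (R2) on $I$ therefore depends neither on the boundary condition nor on the configuration outside $E(\Lambda^4)$. This proves the claim.

By Lemma 2.1, the laws of $\xi$ under $P$, $P'$, $P(\cdot\mid\mathcal A)$ and $\phi$ are at mutual distance $O(N^{d-a})$, uniformly in $\mathcal A\neq\varnothing$. Let $\mathcal G$ be the set of screening $\xi$ such that $P(\xi)\le2P'(\xi)$. Then $P(\mathcal G)\to1$, so $P(\mathcal G\mid\mathcal A)\ge1/2$ for large $N$. It follows that
$$P(\mathcal A)\le2\sum_{\xi\in\mathcal G}P(\xi)P(\mathcal A\mid\xi)\le4\sum_{\xi\in\mathcal G}P'(\xi)P'(\mathcal A\mid\xi)\le4P'(\mathcal A).\qquad∎$$

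## 4 Proof of Theorem 1.1

### 4.1 The tension

For a lattice cycle $\gamma$, let $J(\gamma)=-\log\phi(V_\gamma)$. The function $J$ is even and invariant under $\mathbf Z^d$. It is subadditive by the FKG inequality. By (R2) and Lemma 2.2,
$$J(\gamma)\le\kappa\operatorname{Fill}(\gamma),\qquad\kappa:=C_0\log(1/\tilde p).$$
We can therefore extend it to all polyhedral $(k-1)$-cycles by setting
$$J(\Gamma):=\inf\{J(\gamma)+\kappa\operatorname{Fill}(\Gamma-\gamma):\gamma\text{ a lattice cycle}\}.$$
The extension is even, subadditive and $\mathbf Z^d$-invariant, and
$$|J(\Gamma)-J(\Gamma')|\le\kappa\operatorname{Fill}(\Gamma-\Gamma').\tag{4.1}$$
In particular, an arbitrary translation changes $J(\Gamma)$ by at most $C\,\mathbb M(\Gamma)$.

**Lemma 4.1.** *For $\theta\in G$ and $\pi\in\mathrm{Gr}(k,d)$, there exists $\tau(\theta,\pi)\in[0,\kappa]$ such that, for every oriented convex $k$-polytope $D$ parallel to $\pi$,*
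$$N^{-k}J(\theta\,\partial[ND])\to\tau(\theta,\pi)\,\mathcal H^k(D).$$
*The function $\tau$ is continuous in $\pi$, even and subadditive in $\theta$, and positive for $\theta\ne0$.*

*Proof.* Write $g(X)=J(\theta\,\partial[X])$ and let $\square$ be a unit cube of $\pi$. A translation changes $g(t\square)$ by at most $C_2t^{k-1}$, for some constant $C_2$. Set
$$\tau=\inf_{t\ge1}t^{-k}\big(g(t\square)+C_2t^{k-1}\big).$$

Let $X$ be a finite union of convex polytopes in a plane parallel to $\pi$. For fixed $t$, we can tile $NX$ by translates of $t\square$, up to a remainder of measure $O(N^{k-1})$. Subadditivity and (4.1) give
$$\limsup N^{-k}g(NX)\le\tau\,\mathcal H^k(X).$$
For the opposite bound, enclose $D$ in a translate $\square'$ of $s\square$. By the definition of $\tau$, $\liminf N^{-k}g(N\square')\ge\tau s^k$. We then use $g(N\square')\le g(ND)+g(N(\square'\setminus D))$ and the upper bound for $\square'\setminus D$.

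Evenness and subadditivity are inherited from $J$. The bound $\tau\le\kappa$ follows from (4.1), and so does continuity, by rotating $\square$.

Finally, Proposition 3.2 with $K=\frac12\operatorname{Fill}(\gamma)$ gives $J(\gamma)\ge c\operatorname{Fill}(\gamma)-C|\gamma|$ for lattice cycles. Apply this to a sequence as in (1.1) with limit $\theta\,\partial[\square]$, $\theta\neq0$. Projection onto $\pi$ shows that $\operatorname{Fill}(\theta\,\partial[\square])=1$. With (2.2) and (4.1) we obtain $\tau\ge c$. ∎

It follows that $\Phi$ is subadditive and that $\Phi\le\kappa\mathbb M$. Taking $D=\sigma_0$, we also get $\beta_*\le\beta_c$.

### 4.2 A covering lemma and the lower bound on $\langle W_{\gamma_N}\rangle$

**Lemma 4.2.** *Let $S$ be a rectifiable chain, $U$ an open set and $\eta>0$. There exist disjoint cubes $Q_i=x_i+[-r_i,r_i]^d\subset U$, $i=1,\dots,m$, and chains $D_i=\theta_i[(x_i+\pi_i)\cap Q_i]$, with $\pi_i\in\mathrm{Gr}(k,d)$, such that*
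$$\sum_i\mathbb F(S\llcorner Q_i-D_i)\le\eta,\qquad\mathbb M\Big(S\llcorner\big(U\setminus\bigcup_iQ_i\big)\Big)\le\eta,\qquad\Big|\sum_i\Phi(D_i)-\Phi(S\llcorner U)\Big|\le\eta.$$

*Proof.* Almost every point $x$, for the mass measure of $S$, is a density point of one of the pieces in (F2), and the remaining pieces have total density zero at $x$. Let $Q=x+[-r,r]^d$ and let $D$ be the part in $Q$ of the tangent plane at $x$, with multiplicity $\theta(x)$. Since $\tau$ is continuous,
$$\mathbb F(S\llcorner Q-D)+|\Phi(S\llcorner Q)-\Phi(D)|=o\big(\mathbb M(S\llcorner Q)\big)\quad\text{as }r\downarrow0.$$
The lemma follows from the Vitali–Besicovitch covering theorem for the mass measure. ∎

Let $S$ be a competitor in (1.3). Apply the lemma with $U=\operatorname{Int}\Lambda_M$, where $M$ is so large that $U$ contains the supports of $S$ and of all the $\gamma_N/N$. Then $\mathbb F(\Gamma-\sum_i\partial D_i)\le2\eta$. By subadditivity and (4.1),
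$$J(\gamma_N)\le\sum_iJ(N\partial D_i)+\kappa N^k\operatorname{Fill}\Big(\gamma_N/N-\sum_i\partial D_i\Big).$$
Lemma 4.1 and (2.2) give $\limsup N^{-k}J(\gamma_N)\le\Phi(S)+CM\eta$. Letting $\eta\downarrow0$ and optimizing over $S$, we obtain
$$\limsup_{N\uparrow\infty}N^{-k}J(\gamma_N)\le\mathrm{Pl}(\Gamma).\tag{4.2}$$

### 4.3 Open chains close to a given surface

We will have to open a few plaquettes at unknown places. A union bound over their positions would cost a factor $\log N$ in the exponent. The next lemma, a relative of the sprinkling inequality of [1], avoids this loss.

**Lemma 4.3.** *Let $\mathcal S$ be a finite family of sets of at most $K$ plaquettes, and let $r$ be an integer with $1\le r\le K$. Then*
$$\phi(\text{some element of }\mathcal S\text{ has at most }r\text{ closed plaquettes})\le\Big(\frac{eK}{\tilde p\,r}\Big)^r\phi(\text{some element of }\mathcal S\text{ is open}).$$

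*Proof.* We restrict configurations to the union of the elements of $\mathcal S$. For each $\omega'$ in the event on the right, fix an open element $s(\omega')\in\mathcal S$. For each $\omega$ in the event on the left, choose $Y$ of least cardinality such that $\omega'=\omega\cup Y$ is in the event on the right. Then $|Y|\le r$, and $\phi(\omega)\le\tilde p^{-r}\phi(\omega')$ by (R2). By minimality, $Y\subset s(\omega')$. Each $\omega'$ therefore has at most $(eK/r)^r$ preimages. ∎

**Proposition 4.4.** *Let $S$ be a rectifiable chain, $U$ an open set and $K,\varepsilon>0$. There exists $\delta>0$ with the following property. Let $\mathcal E_N$ be the event that there is a lattice chain $Z$ such that $|Z|\le KN^k$, $\mathbb F(Z/N-S)<\delta$, and all the plaquettes of $Z$ contained in $NU$ are open. Then*
$$\limsup_{N\uparrow\infty}N^{-k}\log\phi(\mathcal E_N)\le-\Phi(S\llcorner U)+\varepsilon.$$

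*Proof.* Apply Lemma 4.2 with a small $\eta$, to be fixed at the end. We may assume $m\ge1$. Let $Q_i(t)=x_i+[-r_i-t,r_i+t]^d$. Choose $s\in(0,1)$ such that the cubes $Q_i(3s)$ are disjoint and contained in $U$, and set $\delta=\eta s/(2m)$.

*Step 1. Cutting.* Let $Z$ be as in the definition of $\mathcal E_N$, and let $Z_i(t)$ be the part of $Z$ made of the plaquettes contained in $NQ_i(t)$. We average over $t\in(0,s)$.

- By (F3), the mean of $\mathbb F((Z/N-S)\llcorner Q_i(t))$ is at most $2\delta/s$.
- A given plaquette meets $NQ_i(t)$ without being contained in it only for $t$ in an interval of length at most $1/N$. So the mean of $\mathbb M(Z_i(t)/N-(Z/N)\llcorner Q_i(t))$ is at most $K/(Ns)$.
- For every $t$, Lemma 4.2 gives $\sum_i\mathbb F(S\llcorner Q_i(t)-D_i)\le2\eta$.

Hence, for $N$ large, some $t$ satisfies $\sum_i\mathbb F(Z_i(t)/N-D_i)\le4\eta$. By (2.2), on $\mathcal E_N$ there exist open lattice chains $Z_i$ such that
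$$\operatorname{supp}Z_i\subset NQ_i(s),\qquad\sum_i|Z_i|\le KN^k,\qquad\sum_i\operatorname{Fill}(\partial Z_i-N\partial D_i)\le4\eta N^k.\tag{4.3}$$

*Step 2. Prescribing the boundaries.* If $\mathcal E_N$ is not empty, fix one deterministic family of lattice chains satisfying (4.3), and denote their boundaries by $\gamma^i$. By (4.1) and Lemma 4.1,
$$\sum_iJ(\gamma^i)\ge N^k\big(\Phi(S\llcorner U)-(1+4\kappa)\eta-o(1)\big).\tag{4.4}$$
Any other family satisfying (4.3) has $\sum_i\operatorname{Fill}(\gamma^i-\partial Z_i)\le8\eta N^k$. Lemma 2.2 then provides lattice chains $Y_i$ supported in $NQ_i(2s)$ with
$$\partial(Z_i+Y_i)=\gamma^i,\qquad\sum_i|Y_i|\le r:=\lceil9C_0\eta N^k\rceil.$$

*Step 3. Surgery and decoupling.* Let $\mathcal S$ be the family of sets of at most $KN^k+r$ plaquettes of $\bigcup_iNQ_i(2s)$ which carry, for each $i$, a chain in $NQ_i(2s)$ with boundary $\gamma^i$. On $\mathcal E_N$, some element of $\mathcal S$ has at most $r$ closed plaquettes.

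Let $\mathcal A_i\subset V_{\gamma^i}$ be the increasing event that $\gamma^i$ bounds an open chain in $NQ_i(2s)$. Lemma 4.3, followed by $m$ applications of Proposition 3.3, gives
$$\phi(\mathcal E_N)\le\Big(\frac{e(KN^k+r)}{\tilde p\,r}\Big)^r\phi\Big(\bigcap_i\mathcal A_i\Big)\le\Big(\frac{e(KN^k+r)}{\tilde p\,r}\Big)^r\,4^m\,e^{-\sum_iJ(\gamma^i)}.$$
The logarithm of the first factor is $O(\eta\log(1/\eta))N^k$, with a constant depending only on $K$, $C_0$ and $\tilde p$. In view of (4.4), it remains to choose $\eta$ small. ∎

### 4.4 Compactness and conclusion

By Proposition 3.2 and (1.1), we can fix $K$ with the following property. For $N$ large, the probability that $\gamma_N$ bounds an open chain, but none with at most $KN^k$ plaquettes, is at most $e^{-(\mathrm{Pl}(\Gamma)+1)N^k}$.

Let $M$ be a large integer such that all the $\gamma_N/N$ are supported in $\Lambda_{M/2}$, and let $U=\operatorname{Int}\Lambda_M$. Project an open chain with boundary $\gamma_N$ and at most $KN^k$ plaquettes onto $\Lambda_{MN}$. We get a lattice chain $Z$ such that
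$$\operatorname{supp}Z\subset\Lambda_{MN},\qquad\partial Z=\gamma_N,\qquad|Z|\le KN^k,\tag{4.5}$$
and whose plaquettes contained in $NU$ are open.

By (F1), the set
$$\mathcal K=\{S:\operatorname{supp}S\subset\Lambda_M,\ \partial S=\Gamma,\ \mathbb M(S)\le K\}$$
is compact. By (F2) its elements are rectifiable. Fix $\varepsilon>0$ and cover $\mathcal K$ by finitely many open balls $\{\mathbb F(\cdot-S_j)<\delta_j\}$, where $S_j\in\mathcal K$ and $\delta_j$ is given by Proposition 4.4.

For $N$ large, $Z/N$ lies in one of these balls whenever $Z$ satisfies (4.5). Otherwise (F1) and (1.1) would produce a limit point in $\mathcal K$ outside all of them. A union bound now yields
$$\liminf_{N\uparrow\infty}N^{-k}J(\gamma_N)\ge\min\Big\{\mathrm{Pl}(\Gamma)+1,\ \min_j\Phi(S_j\llcorner U)-\varepsilon\Big\}.\tag{4.6}$$

Let $S\in\mathcal K$. By (F3), there exists $t\in(M/2,M)$ such that the cycle $\partial(S\llcorner\Lambda_t)-\Gamma$ has mass at most $2K/M$. Filling it by (F4), we obtain a competitor in (1.3). Hence
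$$\mathrm{Pl}(\Gamma)\le\Phi(S\llcorner U)+C(K/M)^{k/(k-1)}.$$
We insert this in (4.6), and let $\varepsilon\downarrow0$ and $M\uparrow\infty$. Together with (4.2) and (2.1), this proves Theorem 1.1. ∎

## 5 The case of large $q$

In this section $\beta$ is arbitrary. Two plaquettes are *adjacent* if they share a $(k-1)$-face. We write $\sigma\leftrightarrow X$ if a path of adjacent open plaquettes starts at $\sigma$ and ends at a plaquette that meets $X$.

### 5.1 Connections control the influence of the boundary

**Lemma 5.1.** *For $n\ge2$ and $b\le\beta$, we have $\Delta_b(n)\le\tilde p^{-1}\phi^{\rm w}_{\Lambda_n}(\sigma_0\leftrightarrow\partial\Lambda_n)$, where the right-hand side is taken at coupling $\beta$.*

*Proof.* Under the wired measure at coupling $b$, condition on the set $O=\{\sigma:\sigma\leftrightarrow\partial\Lambda_n\}$. The other plaquettes which meet $\partial\Lambda_n$ or are adjacent to $O$ are closed. By (R2), the law on the remaining set $E'$ is the one associated with the cycles of $E'$, and it is dominated by $\phi^{\rm f}_{\Lambda_n}$. With (2.1) this gives
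$$p_b\Delta_b(n)\le\phi^{\rm w}_{\Lambda_n,b}(\sigma_0\in O).$$
Now $\{\sigma_0\in O\}=\{\sigma_0\text{ open}\}\cap\mathcal B$, for an increasing event $\mathcal B$ that does not depend on $\sigma_0$. Hence
$$\Delta_b(n)\le\phi^{\rm w}_{\Lambda_n,b}(\mathcal B)\le\phi^{\rm w}_{\Lambda_n,\beta}(\mathcal B)\le\tilde p^{-1}\phi^{\rm w}_{\Lambda_n,\beta}(\sigma_0\in O).\qquad∎$$

For small $\beta$, comparison with independent plaquettes of density $p$ shows that the right-hand side decays exponentially. Thus $\beta_*>0$ for every $q$. It remains to obtain the same decay for all $\beta<\beta_c$ when $q$ is large.

### 5.2 The confined phase does not percolate

**Lemma 5.2.** *Let $q\ge q_0(d)$. For almost every $\beta<\beta_c$, there is $\phi^{\rm w}$-almost surely no infinite path of adjacent open plaquettes.*

*Proof.* *Step 1. Uniqueness.* The ratio of the wired and free partition functions of $\Lambda_n$ lies between $1$ and $q^{C_dn^{d-1}}$. Its logarithmic derivative in $\beta$ is at least
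$$|E(\Lambda_n)|\,\big(\phi^{\rm w}(\sigma_0\text{ open})-\phi(\sigma_0\text{ open})\big).$$
Integrating and letting $n\uparrow\infty$, we find that $\phi^{\rm w}=\phi$ for almost every $\beta$. Fix such a $\beta<\beta_c$. By (R2), the torus measures converge to $\phi$.

*Step 2. Mixed cubes are rare.* A closed unit $d$-cube is *full* if all its plaquettes are open, *empty* if they are all closed, and *mixed* otherwise. We follow the method of Kotecký and Shlosman [17].

Let $\mathbb T$ have even side $L$, and let $E$ be its set of plaquettes. In the Edwards–Sokal coupling, condition on the variables lying in two opposite lattice hyperplanes. The two halves are then independent, and their laws are mirror images. So $\phi_{\mathbb T}$ is reflection positive, and the chessboard estimate [14] applies. It states that the probability of seeing prescribed patterns $\eta_1,\dots,\eta_n$ on $n$ distinct unit cubes is at most $\prod_i\phi_{\mathbb T}(\omega_{\eta_i})^{1/L^d}$. Here $\omega_\eta$ is the configuration generated from $\eta$ by reflections in all the lattice hyperplanes.

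Let $\eta$ be mixed and $\omega=\omega_\eta$. The cube has an open plaquette $\sigma$ adjacent to a closed one. Let $F$ be their common face, and let $e_{j_0}$ be the direction of the closed plaquette which is transverse to $F$. By reflection, both plaquettes that contain $F$ and are parallel to $e_{j_0}$ are closed. The same holds for the translates of $F$ by $2\mathbf Z^d$.

For each $j$, let $I_j$ be the set of open plaquettes parallel to $e_j$, except those in the layer $\{0\le x_j\le1\}$. To $I_{j_0}$ we add the translates of $\sigma$ by $2\mathbf Z^d$. No $I_j$ carries a nonzero cycle. Indeed, each translate of $\sigma$ has a face that belongs to no other element of $I_{j_0}$. Among the remaining plaquettes of a cycle, a highest one in the direction $e_j$ would have an uncancelled top face.

Therefore $|\partial G^\omega|\ge q^{|I_j|}$ for every $j$. Averaging over $j$, with $c_d=1/(d2^d)$,
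$$\log_q|\partial G^\omega|\ge\tfrac kd|\omega|+c_dL^d-O(L^{d-1}).$$
On the other hand, $\partial G^E$ is generated by the boundaries of the plaquettes parallel to $e_1$ and of those contained in $\{x_1=0\}$. So $\log_q|\partial G^E|\le\frac kd|E|+O(L^{d-1})$. Since $w(\omega)=(\lambda q)^{|\omega|}/|\partial G^\omega|$, we get
$$w(\omega)\le(\lambda q^{1-k/d})^{|\omega|}\,q^{-c_dL^d+O(L^{d-1})}\le\max\{w(\varnothing),w(E)\}\,q^{-c_dL^d+O(L^{d-1})}.$$
Summing over patterns and letting $L\uparrow\infty$, we conclude that $n$ given cubes are all mixed with $\phi$-probability at most $(C_dq^{-c_d})^n$.

For $q\ge q_0(d)$ we can apply the Peierls argument, together with the connectedness of exterior boundaries [21]. Almost surely there is an infinite set $\mathcal C$ of cubes which are not mixed, connected through $(d-1)$-faces, with the following property. Call *holes* the connected components of the union of the other cubes. Then the holes are finite, and a given cube lies in a hole of diameter larger than $n$ with probability at most $Ce^{-n}$.

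Cubes that share a $(d-1)$-face share a plaquette. So the cubes of $\mathcal C$ are either all empty or all full. In the first case every open path stays in a hole, which is the desired conclusion.

*Step 3. The second case excludes the area law.* Suppose that the cubes of $\mathcal C$ are full with positive probability. Let $Z=[N\sigma_0]$, $\gamma=\partial Z$ and $R=2d\log N$. With probability bounded below, the cubes of $\mathcal C$ are full and all the holes meeting $\operatorname{supp}Z$ have diameter at most $R$.

Let $H$ be such a hole, at distance more than $2R$ from $\operatorname{supp}\gamma$. It lies in the interior of a box $B$ disjoint from $\operatorname{supp}\gamma$. Since $H_k(B,\partial B;G)=0$, there is a $(k+1)$-chain whose boundary agrees with $Z$ on $E(B)$. Let $Y_H$ be its restriction to the cells contained in $H$.

Every $(k+1)$-cell containing a closed plaquette of $H$ lies in $H$. Hence $Z-\partial Y_H$ vanishes on the closed plaquettes of $H$. Moreover, $\partial Y_H$ involves no other closed plaquette.

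It follows that $Z-\sum_H\partial Y_H$ has boundary $\gamma$, and that its closed plaquettes belong to the deterministic set of plaquettes of $Z$ within distance $3R$ of $\operatorname{supp}\gamma$. This set has $O(N^{k-1}\log N)$ elements. By the FKG inequality and (R2),
$$-\log\langle W_\gamma\rangle=O(N^{k-1}\log N).$$
Since $\langle W_\gamma\rangle$ increases with $\beta$, this contradicts $\beta<\beta_c$. ∎

### 5.3 Proof of Theorem 1.2

We follow the sharpness argument of Duminil-Copin, Raoufi and Tassion [8], and use two of their results.

- [8, Theorem 1.1] Let a positive measure satisfy the FKG lattice condition, let $f$ be an increasing indicator function, and let a decision tree compute $f$. Then $\operatorname{Var}f\le\sum_\sigma\delta_\sigma\operatorname{Cov}(f,\mathbf 1_{\sigma\text{ open}})$, where $\delta_\sigma$ is the probability that $\sigma$ is queried.
- [8, Lemma 3.1] Let $f_n$ be a converging, uniformly bounded sequence of nonnegative increasing differentiable functions on $[0,\beta_0]$ with $f_n'\ge nf_n/\sum_{i<n}f_i$. Then there is $\beta_1\in[0,\beta_0]$ such that $f_n(\beta)$ decays exponentially for $\beta<\beta_1$, and $\lim f_n(\beta)\ge\beta-\beta_1$ for $\beta>\beta_1$.

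Let $q\ge q_0$ and $\beta_0<\beta_c$. Set $\vartheta_0=1$ and
$$\vartheta_n=\phi^{\rm w}_{\Lambda_{2n}}(\sigma_0\leftrightarrow\partial\Lambda_n),\qquad\Sigma_n=\sum_{i<n}\vartheta_i.$$
The sequence $\vartheta_n$ is nonincreasing. By Lemma 5.2 it tends to $0$ for almost every $\beta\le\beta_0$.

For $1\le j\le n$, consider the decision tree which queries the plaquettes of $E(\Lambda_n)$ meeting $\partial\Lambda_j$ and then explores their open clusters in $E(\Lambda_n)$. It determines whether $\sigma_0\leftrightarrow\partial\Lambda_n$. A plaquette is queried only if it meets $\partial\Lambda_j$ or is adjacent to some $\rho\in E(\Lambda_n)$ with $\rho\leftrightarrow\partial\Lambda_j$.

Let $i=\big\lfloor\frac12\big||x_\rho|-j\big|\big\rfloor$. The box $x_\rho+\Lambda_{2i}$ is contained in $\Lambda_{2n}$, so by (R2) the event $\rho\leftrightarrow\partial\Lambda_j$ has probability at most $\vartheta_i$. Averaging over $j$, each plaquette is queried with probability at most $C_d\Sigma_n/n$. The first result above and the derivative formula used in (3.3) give
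$$\vartheta_n(1-\vartheta_n)\le C_d\,\frac{\Sigma_n}n\,\frac{d\vartheta_n}{d\beta}.$$

Since $1-\vartheta_n\ge1-p\ge e^{-\beta_0}$, the second result applies to a constant multiple of $\vartheta_n$, and necessarily $\beta_1=\beta_0$. Thus $\vartheta_n$ decays exponentially for every $\beta<\beta_0$. As $\phi^{\rm w}_{\Lambda_n}(\sigma_0\leftrightarrow\partial\Lambda_n)\le\vartheta_{\lfloor n/2\rfloor}$, Lemma 5.1 shows that $\beta_*\ge\beta_0$. Hence $\beta_*\ge\beta_c$. The opposite inequality is part of Theorem 1.1. ∎
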